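\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amscd,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sheaf}[1]{\mathscr{#1}}
\newcommand{\OO}{\sheaf{O}}
\newcommand{\iso}{\cong}
\newcommand{\tensor}{\otimes}
\newcommand{\HHom}{\mathcal{H}\!\mathit{om}}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DT}{DT}

\begin{document}

\title[Obstruction theory on abelian threefolds]{The obstruction theory for complexes on abelian threefolds as an orthogonal complement}
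\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gulbrandsen constructed a relative perfect symmetric obstruction theory for simple complexes on a family $X$ of abelian threefolds, where the determinants of both the complex and its Fourier--Mukai transform are fixed. We give a shorter proof of this theorem, in its original generality. The obstruction theory is obtained as the orthogonal complement to that of $X\times\widehat{X}$ inside the standard one. The required nondegeneracy can be tested on a single complex, where it follows from the vanishing of a Yoneda product.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of Gulbrandsen's theorem \cite[Theorem 2.15]{gulbrandsen}, which provides Donaldson--Thomas invariants for abelian threefolds.

A moduli space $M$ of simple complexes on an abelian threefold $X$ has a standard perfect symmetric obstruction theory, whose virtual class usually vanishes. The determinant of a complex and its \emph{codeterminant}, i.e.\ the determinant of its Fourier--Mukai transform, define a morphism $\delta\colon M\to X\times\widehat{X}$. The theorem says that, under a condition on Chern classes, the corresponding two trace maps can be split off, and that what remains is a perfect symmetric obstruction theory on the fibre of $\delta$. This holds over a base, so the resulting numbers are deformation invariant.

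The proof in Section \ref{sec:proof} runs as follows. The duals of the two traces map the obstruction theory of $X\times\widehat{X}$ to that of $M$. If the Serre form pulls back to a nondegenerate form along this map, then the orthogonal complement supplies both the splitting and the symmetry, and the cotangent sequence of $\delta$ shows that it is an obstruction theory for the fibres. Nondegeneracy is a pointwise question. We deduce it from the following observation: a class in $\Ext^2(E,E)$ with both traces zero has zero Yoneda product with every tangent vector to the orbit of $E$ under twist and translation. Since the vanishing of a product is preserved by any equivalence, the case of translations reduces at once to that of twists.

The original proof instead builds a section from the two diagonal maps, and computes its composition with the traces over the base. In degree one this is a calculation with Pontryagin products over the dual numbers \cite[Lemmas 2.7 and 2.11]{gulbrandsen}. Degree two and the symmetry depend on the compatibility of the Fourier--Mukai transform with relative duality \cite[Remark 2.6]{gulbrandsen}, whose verification is omitted there. Finally, obstruction classes and torsors of extensions are followed through the splitting. None of these three steps is needed here. Hotchkiss--Perry \cite{HP} obtain an obstruction theory on the quotient $[M/X\times\widehat{X}]$ itself, in the much wider setting of Calabi--Yau categories, by means of derived algebraic geometry and Pridham's semiregularity theorem. Oberdieck \cite{oberdieck} treats the analogous problem for the product of a K3 surface and an elliptic curve, starting from the reduced obstruction theory of Kool--Thomas. We use none of these tools.

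Several ideas are borrowed. The map $\delta$ and its equivariance \eqref{eq:orbit} are from \cite{gulbrandsen}, following Beauville and Yoshioka. Duality between infinitesimal symmetries and trace maps appears in various forms in \cite{gulbrandsen,oberdieck,HP}. Viewing the determinant as a map of obstruction theories is the approach of Sch\"urg--To\"en--Vezzosi \cite{STV}. Splitting off a nondegenerate subspace is of course classical; for reduction by such subspaces on fourfolds, see Bae--Kool--Park \cite{BKP}.

\subsection{Notation}

The base $S$ is a connected, separated, noetherian scheme over an algebraically closed field of characteristic zero. We fix a projective abelian scheme $\pi\colon X\to S$ of relative dimension $3$, with dual $\widehat{\pi}\colon\widehat{X}\to S$, and put $A=X\times_S\widehat{X}$. The normalized Poincar\'e bundle is $\sheaf{P}$, its restrictions at valued points $x\in X$ and $\xi\in\widehat{X}$ are $\sheaf{P}_x$ and $\sheaf{P}_\xi$, and $T_x$ is translation. For a line bundle $\sheaf{L}$ we put $\phi_{\sheaf{L}}(x)=T_x^*\sheaf{L}\tensor\sheaf{L}^{-1}$.

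All functors are derived, and $h^i$ denotes cohomology sheaves. Parameter spaces $T$ are algebraic spaces of finite type over $S$. We write $Y_T=Y\times_ST$, and $p$ for any projection to $T$. The Fourier--Mukai transform of a perfect complex $\sheaf{G}$ on $X_T$ is
\[
\widehat{\sheaf{G}}=q_{2*}(q_1^*\sheaf{G}\tensor\sheaf{P}),
\]
where $q_1$ and $q_2$ project $A_T$ to $X_T$ and $\widehat{X}_T$. It commutes with base change, and is an equivalence on geometric fibres \cite[Theorem 2.2]{mukai}. Bilinearity of $\sheaf{P}$ gives Mukai's exchange formula \cite[(3.1)]{mukai}, valid for $(x,\xi)\in A(T)$:
\begin{equation}\label{eq:exchange}
(T_{-x}^*\sheaf{G}\tensor\sheaf{P}_\xi)^{\wedge}\iso T_\xi^*(\widehat{\sheaf{G}}\tensor\sheaf{P}_x).
\end{equation}

\subsection{Moduli spaces}

A \emph{simple family} over $T$ is a perfect complex on $X_T$ (or $\widehat{X}_T$) whose geometric fibres have only scalar endomorphisms and no negative self-Exts. As in \cite{gulbrandsen}, a \emph{moduli space} is an algebraic space $M$ of finite type over $S$ which represents a subfunctor, closed under infinitesimal deformations, of the functor of simple families modulo isomorphism and $\Pic(T)$. Its universal family is denoted $\sheaf{E}$. Simpson spaces without a universal family are covered by Remark \ref{rem:twisted}.

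\subsection{The standard obstruction theory}\label{sec:standard}

This section collects the general results we quote; none of them is particular to abelian varieties. Let $L_{T/S}$ be the cotangent complex, truncated to degrees $\ge-1$. A morphism $\sheaf{D}\to L_{T/S}$ is an \emph{obstruction theory} \cite{BF97} if its cone lies in degrees $\le-2$. For $\sheaf{D}$ in degrees $\le 0$, this means that it is bijective on $h^0$ and surjective on $h^{-1}$. It is \emph{perfect} if $\sheaf{D}$ is perfect of amplitude in $[-1,0]$. Write $\omega_{X/S}=\pi^*\eta$ and
\[
\sheaf{D}^*=\sheaf{D}^\vee\tensor_{\OO_S}\eta[1].
\]
The obstruction theory is \emph{symmetric} if it comes with an isomorphism $\theta\colon\sheaf{D}\to\sheaf{D}^*$ such that $\theta^*=\theta$ (see \cite{BF2008} and \cite[Definition 2.14]{gulbrandsen}).

Let $Y/S$ be smooth and projective. For a perfect complex $\sheaf{G}$ on $Y_T$, put $R(\sheaf{G})=p_*\HHom(\sheaf{G},\sheaf{G})$. The Atiyah class of $\sheaf{G}$ relative to $Y$ is an element
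\[
\at(\sheaf{G})\in\Ext^1(\sheaf{G},\sheaf{G}\tensor p^*L_{T/S})
=H^1(R(\sheaf{G})\tensor L_{T/S})
=\Hom(R(\sheaf{G})^\vee[-1],L_{T/S})
\]
with the following properties (see \cite{illusie,kuhn}, and for the last also \cite{langholf}).
\begin{enumerate}[(i)]
\item It commutes with morphisms of complexes, and with pullback in $Y$ and in $T$. In particular it vanishes for complexes pulled back from $Y$.
\item $\at(\sheaf{G}\tensor\sheaf{G}')=\at(\sheaf{G})\tensor1+1\tensor\at(\sheaf{G}')$.
\item $\tr\at(\sheaf{G})=\at(\det\sheaf{G})$ if $\sheaf{G}$ is a bounded complex of vector bundles.
\end{enumerate}

Now let $\sheaf{G}$ be a simple family, and put $\sheaf{C}(\sheaf{G})=\tau^{[1,2]}R(\sheaf{G})$. The fibres of $R(\sheaf{G})$ have cohomology in degrees $0,\dots,3$. The identity $\OO_T\to R(\sheaf{G})$ is fibrewise bijective on $h^0$, and its Serre dual is fibrewise bijective on $h^3$. Hence the outer differentials in a local minimal free model vanish, and locally
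\[
R(\sheaf{G})\iso\OO_T\oplus\sheaf{C}(\sheaf{G})\oplus\OO_T[-3].
\]
So $\sheaf{C}(\sheaf{G})$ is perfect of amplitude in $[1,2]$, and this truncation commutes with duality and base change. Applying $\tau^{[-1,0]}$ to the Atiyah class gives
\[
a_{\sheaf{G}}\colon\sheaf{C}(\sheaf{G})^\vee[-1]\to L_{T/S}.
\]
The transpose of $h^0(a_{\sheaf{G}})$ at a point is the Kodaira--Spencer map of the family.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item On a moduli space $M$, the morphism $a_{\sheaf{E}}$ is a perfect obstruction theory. It is symmetric, with $\theta$ induced by the Serre pairing $(b,w)\mapsto\tr(b\circ w)$.
\end{enumerate}
This is the standard theory, in which no determinant is fixed and the rank is arbitrary. It is the deformation theory of Huybrechts--Thomas \cite[Main theorem and Section 4.4]{HT}, read through the criterion \cite[Theorem 4.5]{BF97}, together with relative Serre duality.

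\section{Fixing determinant and codeterminant}\label{sec:proof}

\subsection{The isogeny condition}

Fix integers $r$, $\chi$ and line bundles $\sheaf{L}$ on $X$ and $\sheaf{L}'$ on $\widehat{X}$. From now on, all simple families $\sheaf{G}$ on $X$, including $\sheaf{E}$, are assumed to satisfy
\[
\operatorname{rk}\sheaf{G}=r,\qquad
\operatorname{rk}\widehat{\sheaf{G}}=\chi,\qquad
\phi_{\det\sheaf{G}}=\phi_{\sheaf{L}},\qquad
\phi_{\det\widehat{\sheaf{G}}}=\phi_{\sheaf{L}'}.
\]
Then $\det\widehat{\sheaf{G}}\tensor\sheaf{L}'^{-1}$ and $\det\sheaf{G}\tensor\sheaf{L}^{-1}$ lie fibrewise in $\Pic^0$, and so define
\[
\delta_{\sheaf{G}}=(\delta_1,\delta_2)\colon T\to X\times_S\widehat{X}=A.
\]
Write $\delta=\delta_{\sheaf{E}}$. Its fibre over the zero section is the space $M(\sheaf{L}',\sheaf{L})$ of complexes with codeterminant $\sheaf{L}'$ and determinant $\sheaf{L}$.

The determinant of $T_{-x}^*\sheaf{G}\tensor\sheaf{P}_\xi$ is $T_{-x}^*\det\sheaf{G}\tensor\sheaf{P}_{r\xi}$, and by \eqref{eq:exchange} its codeterminant is $T_\xi^*(\det\widehat{\sheaf{G}}\tensor\sheaf{P}_{\chi x})$. In other words
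\begin{equation}\label{eq:orbit}
\delta_{T_{-x}^*\sheaf{G}\tensor\sheaf{P}_\xi}=\delta_{\sheaf{G}}+f(x,\xi),
\qquad
f=\begin{pmatrix}\chi&\phi_{\sheaf{L}'}\\-\phi_{\sheaf{L}}&r\end{pmatrix}\in\End(A).
\end{equation}

\begin{condition}[{\cite[Condition 2.9]{gulbrandsen}}]\label{condition}
The endomorphism $f$ is an isogeny.
\end{condition}

As the characteristic is zero, $f$ is then \'etale.

\subsection{Traces}

Let $\sheaf{G}$ be a simple family on $X_T$. Put $\sheaf{G}'=q_1^*\sheaf{G}\tensor\sheaf{P}$ and let $\epsilon\colon q_2^*\widehat{\sheaf{G}}\to\sheaf{G}'$ be the counit. The action of the Fourier--Mukai transform on morphisms is
\[
\beta\colon R(\sheaf{G})\to R(\sheaf{G}')
\xrightarrow{\ \circ\,\epsilon\ }p_*\HHom(q_2^*\widehat{\sheaf{G}},\sheaf{G}')
\iso R(\widehat{\sheaf{G}}),
\]
the last step being adjunction. On geometric fibres $\beta$ is an isomorphism of Yoneda algebras, so $\widehat{\sheaf{G}}$ is simple too.

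Follow $\at(\sheaf{G})$ along these arrows. The first takes it to $\at(\sheaf{G}')$, by (i) and (ii). The second takes it to $\at(\sheaf{G}')\circ\epsilon$, which by (i) equals $(\epsilon\tensor1)\circ q_2^*\at(\widehat{\sheaf{G}})$, the adjoint of $\at(\widehat{\sheaf{G}})$. Thus
\begin{equation}\label{eq:fm-at}
\beta(\at(\sheaf{G}))=\at(\widehat{\sheaf{G}}).
\end{equation}

Let $\sheaf{H}=\tau^{[1,2]}(\widehat{\pi}_*\OO_{\widehat{X}}\oplus\pi_*\OO_X)$, and denote its pullback to $T$ by $\sheaf{H}_T$. The cotrace $\tr\circ\beta$ and the trace give
\[
t=(\tr\circ\beta,\tr)\colon\sheaf{C}(\sheaf{G})\to\sheaf{H}_T,
\qquad u=t^\vee[-1].
\]
The Poincar\'e bundle is a simple family in two ways, parametrized by $X$ and by $\widehat{X}$. Pull the two morphisms $a_{\sheaf{P}}$ back to $A$, and let
\[
a_A\colon\sheaf{H}_A^\vee[-1]\to\Omega_{A/S}
\]
be their direct sum. It is bijective on $h^0$, since $X$ and $\widehat{X}$ are the $\Pic^0$ of each other, with universal bundle $\sheaf{P}$.

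\begin{lemma}\label{lem:square}
If $T$ is affine, then the following square commutes.
\[
\begin{CD}
\sheaf{H}_T^\vee[-1] @>{u}>> \sheaf{C}(\sheaf{G})^\vee[-1]\\
@V{\delta_{\sheaf{G}}^*a_A}VV @VV{a_{\sheaf{G}}}V\\
\delta_{\sheaf{G}}^*\Omega_{A/S} @>>> L_{T/S}
\end{CD}
\]
Hence, for arbitrary $T$, it commutes on cohomology sheaves.
\end{lemma}

\begin{proof}
Since $X_T$ and $\widehat{X}_T$ carry ample line bundles, $\sheaf{G}$ and $\widehat{\sheaf{G}}$ are isomorphic to bounded complexes of vector bundles. By (iii) and \eqref{eq:fm-at}, the two components of $a_{\sheaf{G}}\circ u$ are $a_{\det\widehat{\sheaf{G}}}$ and $a_{\det\sheaf{G}}$. By definition of $\delta_2$,
\[
\det\sheaf{G}\iso\sheaf{L}\tensor(1\times\delta_2)^*\sheaf{P}\tensor p^*\sheaf{N}
\]
for a line bundle $\sheaf{N}$ on $T$. Apply (i) and (ii). The factor $\sheaf{L}$ has zero Atiyah class. The class of $p^*\sheaf{N}$, as a morphism to $L_{T/S}$, factors through $\OO_T[-1]$, so $\tau^{[-1,0]}$ kills it. Therefore $a_{\det\sheaf{G}}$ is $\delta_2^*a_{\sheaf{P}}$ followed by $\delta_2^*\Omega_{\widehat{X}/S}\to L_{T/S}$. The same argument applies to $\det\widehat{\sheaf{G}}$ and $\delta_1$.
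\end{proof}

\subsection{Tangents to an orbit}

In this section $S$ is the spectrum of an algebraically closed field, and $E$ is a single simple complex on $X$. The morphism $t$ amounts to two linear maps
\[
t^i\colon\Ext^i(E,E)\to V^i=H^i(\OO_{\widehat{X}})\oplus H^i(\OO_X),\qquad i=1,2,
\]
whose targets both have dimension $6$.

\begin{lemma}\label{lem:orbit}
Under Condition \ref{condition}, there is a subspace $W\subseteq\Ext^1(E,E)$ such that $t^1(W)=V^1$, and $b\circ w=0$ for all $b\in\Ker t^2$ and $w\in W$.
\end{lemma}

\begin{proof}
Let $\sheaf{G}$ be the family $T_{-x}^*E\tensor\sheaf{P}_\xi$ parametrized by $(x,\xi)\in A$, and let $W$ be the image of its Kodaira--Spencer map at the origin,
\[
\kappa\colon\Lie X\oplus\Lie\widehat{X}\to\Ext^1(E,E).
\]
Lemma \ref{lem:square} identifies $t^1\circ\kappa$ with the derivative of $\delta_{\sheaf{G}}\colon A\to A$. By \eqref{eq:orbit} this morphism is a translate of $f$, hence \'etale. So $t^1(W)=V^1$.

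Let $b\in\Ker t^2$ and $w=\kappa(v)$. Suppose first that $v\in\Lie\widehat{X}$. Along $0\times\widehat{X}$ the family is $E\tensor\sheaf{P}_\xi$, so by (ii) we have $w=1_E\tensor\alpha$ for some $\alpha\in H^1(\OO_X)$. Then
\[
\tr(b\circ w)=\tr(b)\cup\alpha=0.
\]
But $\tr\colon\Ext^3(E,E)\to H^3(\OO_X)$ is bijective, being Serre dual to the bijection $H^0(\OO_X)\to\Hom(E,E)$. Hence $b\circ w=0$.

Suppose next that $v\in\Lie X$. Along $X\times0$ the transform of the family is $\widehat{E}\tensor\sheaf{P}_x$, by \eqref{eq:exchange}. So \eqref{eq:fm-at} gives $\beta(w)=1_{\widehat{E}}\tensor\alpha$ with $\alpha\in H^1(\OO_{\widehat{X}})$. Since $\tr\beta(b)=0$, the previous paragraph applied to $\widehat{E}$ yields $\beta(b)\circ\beta(w)=0$. As $\beta$ is an isomorphism of algebras, again $b\circ w=0$.
\end{proof}

\subsection{The orthogonal complement}

Let $S$ be arbitrary again, and consider
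\[
t\colon\tau^{[1,2]}p_*\HHom(\sheaf{E},\sheaf{E})\to
\tau^{[1,2]}\big(p_*\OO_{\widehat{X}_M}\oplus p_*\OO_{X_M}\big)
\]
for the universal family on a moduli space $M$.

\begin{theorem}[{Gulbrandsen \cite[Lemma 2.12 and Theorem 2.15]{gulbrandsen}}]\label{thm:main}
Under Condition \ref{condition}, the morphism $t$ is a split epimorphism. Let $\sheaf{F}$ be its kernel. For any choice of splitting, the composition
\begin{equation}\label{eq:main}
\sheaf{F}^\vee[-1]\to\sheaf{C}(\sheaf{E})^\vee[-1]\xrightarrow{a_{\sheaf{E}}}L_{M/S}
\end{equation}
restricts to a perfect symmetric obstruction theory on $M(\sheaf{L}',\sheaf{L})$, relative to $S$.
\end{theorem}

\begin{proof}
Write $\sheaf{B}=\sheaf{H}_M^\vee[-1]$ and $\sheaf{D}=\sheaf{C}(\sheaf{E})^\vee[-1]$. Pull the Serre form $\theta$ back along $u\colon\sheaf{B}\to\sheaf{D}$, to obtain the symmetric form
\[
g=u^*\theta u\colon\sheaf{B}\to\sheaf{B}^*.
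\]

\emph{Nondegeneracy.} On the fibre at a geometric point $E$ of $M$, the map induced by $g$ on $h^{-1}$ is
\[
(V^2)^\vee\xrightarrow{(t^2)^\vee}\Ext^2(E,E)^\vee\iso\Ext^1(E,E)\xrightarrow{t^1}V^1.
\]
The image of $(V^2)^\vee$ in $\Ext^1(E,E)$ is the annihilator of $\Ker t^2$ under the Serre pairing, so it contains the subspace $W$ of Lemma \ref{lem:orbit}. The composition is therefore surjective, and hence bijective for dimension reasons. Since $g^*=g$, the map on $h^0$ is its transpose up to sign, and is bijective too. Thus $g$ is a morphism of perfect complexes which is an isomorphism on every geometric fibre, and so it is an isomorphism.

\emph{Splitting and symmetry.} The morphism $\rho=g^{-1}u^*\theta$ satisfies $\rho u=1$, so $u$ and $t$ are split. If $s\colon\sheaf{B}^\perp\to\sheaf{D}$ is the kernel of $\rho$, then $\sheaf{D}=\sheaf{B}\oplus\sheaf{B}^\perp$, and $\sheaf{B}^\perp$ maps isomorphically to the cokernel $\sheaf{F}^\vee[-1]$ of $u$. We have $u^*\theta s=g\rho s=0$, and dually $s^*\theta u=0$. So $\theta$ is block diagonal, and its block $s^*\theta s$ is a symmetric isomorphism on $\sheaf{B}^\perp\iso\sheaf{F}^\vee[-1]$. As a summand of $\sheaf{D}$, this complex is perfect of amplitude in $[-1,0]$.

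\emph{The obstruction theory.} Now take any splitting $\sheaf{D}=\sheaf{B}\oplus\sheaf{F}^\vee[-1]$ of $u$, and consider the exact cotangent sequence of $\delta\colon M\to A$,
\[
h^{-1}(L_{M/S})\to h^{-1}(L_{M/A})\to\delta^*\Omega_{A/S}\to\Omega_{M/S}\to\Omega_{M/A}\to0.
\]
For $\sheaf{G}=\sheaf{E}$, both vertical arrows in Lemma \ref{lem:square} are bijective on $h^0$. They identify $\delta^*\Omega_{A/S}\to\Omega_{M/S}$ with the split injection $h^0(u)$. It follows that $h^0(\sheaf{F}^\vee[-1])\to\Omega_{M/A}$ is bijective, and that the first arrow in the sequence is surjective. The map $h^{-1}(a_{\sheaf{E}})$ is surjective by (iv). By Lemma \ref{lem:square} it vanishes on the summand $h^{-1}(\sheaf{B})$, as $\delta^*\Omega_{A/S}$ is a vector bundle in degree zero. So it is surjective on the other summand. We have shown that
\[
\sheaf{F}^\vee[-1]\to L_{M/S}\to L_{M/A}
\]
is an obstruction theory for $M$ relative to $A$.

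It remains to pass to the fibre $N=M(\sheaf{L}',\sheaf{L})$. The restriction of \eqref{eq:main} factors as
\[
\sheaf{F}^\vee[-1]|_N\to L_{M/A}|_N\to L_{N/S}.
\]
The first arrow has cone in degrees $\le-2$, since pullback preserves this property. So has the second: if $M$ is locally cut out by an ideal $\sheaf{J}$ in a scheme $U$ smooth over $A$, then $N$ is cut out by the image of $\sheaf{J}$ in $U\times_AS$. Hence the restriction of $(\sheaf{J}/\sheaf{J}^2\to\Omega_{U/A}|_M)$ maps to the corresponding complex for $N$ bijectively in degree $0$ and surjectively in degree $-1$. The composition is thus an obstruction theory, and amplitude and symmetry are preserved by restriction.
\end{proof}

\begin{remark}\label{rem:twisted}
If $M$ is a Simpson space of stable sheaves, the universal family may exist only on a $\mathbb{G}_m$-gerbe $q\colon\mathcal{M}\to M$. One then defines $t$, $\theta$ and $a_{\sheaf{E}}$ on $\mathcal{M}$, using the Atiyah class on stacks \cite{kuhn} and the fact that $\tau^{[-1,0]}$ of the cotangent complex of $\mathcal{M}/S$ is $q^*L_{M/S}$. These are morphisms between complexes of weight zero, so they descend uniquely to $M$. The proof is unchanged, since it uses the family itself only \'etale locally on $M$.
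\end{remark}

\section{The invariant of the quotient}

We finish by recalling how the theorem is applied in \cite[Section 3]{gulbrandsen}. Assume Condition \ref{condition}, and that $M$ is proper over $S$ and stable under twist and translation. Let $K=[M/A]$ and $G=\Ker f$. By \eqref{eq:orbit}, the morphism $\delta$ is equivariant when $A$ acts on itself through $f$. This action is transitive with stabilizer $G$, so $K\iso[M(\sheaf{L}',\sheaf{L})/G]$. For a geometric point $s$ of $S$, the Donaldson--Thomas invariant is
\[
\DT(K_s)=\frac{1}{|G_s|}\deg\,[M(\sheaf{L}',\sheaf{L})_s]^{\mathrm{vir}}.
\]

\begin{corollary}[{\cite[Corollary 3.3]{gulbrandsen}}]
The number $\DT(K_s)$ does not depend on $s$.
\end{corollary}

\begin{proof}
The group scheme $G$ is finite and \'etale over the connected base $S$, so $|G_s|$ is constant. The virtual classes of the fibres come from the relative perfect obstruction theory of Theorem \ref{thm:main}, so their degree is constant as well, by \cite[Proposition 7.2]{BF97} and conservation of number (compare \cite[Corollary 4.3]{HT}).
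\end{proof}

The comparison with Behrend's weighted Euler characteristic and the invariance under derived equivalence are deduced in \cite[Section 3]{gulbrandsen} from the statement of the theorem, and those deductions apply as they stand.

\end{document}
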